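# A short proof of Nadel vanishing for metrics with minimal singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Matsumura proved that $H^q(X,K_X\otimes F\otimes\mathcal I(h_{\min}))=0$ for $q>0$ when $F$ is a big line bundle on a projective manifold $X$. We prove this, and his more general theorem with one hypothesis removed, by solving one $\bar\partial$-equation on $X\times\mathbb C$ and averaging the solution over $\mathbb C$. The proof uses no openness theorem, injectivity theorem, equisingular approximation or harmonic theory.

## 1. Introduction

We write a singular metric on a line bundle locally as $|\xi|_h^2=|\xi|^2e^{-\varphi}$ with $\varphi\in L^1_{\rm loc}$. Its curvature current is $\Theta_h=i\partial\bar\partial\varphi$. Its multiplier ideal $\mathcal I(h)$ consists of the holomorphic germs $f$ with $|f|^2e^{-\varphi}\in L^1_{\rm loc}$.

**Theorem 1.** *Let $(X,\omega)$ be a compact Kähler manifold of dimension $n$. Let $F$ be a line bundle on $X$ with singular metrics $h$ and $h'$ such that*
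$$\Theta_h\ge 0,\qquad \Theta_{h'}\ge\omega,\qquad h\le Ch'$$
*for some constant $C$. Then*
$$H^q(X,K_X\otimes F\otimes\mathcal I(h))=0\qquad\text{for all } q>0 .$$

This contains [Mat15, Theorem 3.1]. That theorem assumes in addition that some power $F^m$ has a nonzero section that is bounded with respect to $(h')^m$. The following consequence is [Mat15, Theorem 1.2], together with its version for Siu's metrics.

**Corollary 2.** *Let $F$ be a big line bundle on a smooth projective variety $X$. Let $h$ be a metric with minimal singularities or a Siu metric on $F$. Then $H^q(X,K_X\otimes F\otimes\mathcal I(h))=0$ for all $q>0$.*

### Previous proofs

Nadel's theorem [Nad90] does not apply directly, because $\Theta_h$ need not be strictly positive. Two ways around this are known.

*Harmonic forms.* Matsumura [Mat15] approximates $h$ equisingularly and takes harmonic representatives for a complete metric on a Zariski open set. He multiplies them by a section of $F^m$, proves an asymptotic form of Enoki's injectivity argument, solves a $\bar\partial$-equation and passes to a weak limit. The method is developed into injectivity theorems in [Mat14, Mat18].

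*Strong openness.* The theorem of Guan and Zhou [GZ15], with coherence and compactness, gives $\mathcal I(h)=\mathcal I(h^{1-\varepsilon}(h')^{\varepsilon})$ for small $\varepsilon>0$. Nadel's theorem then applies. This is the shortest earlier route I know, and its work lies in the proof of strong openness. Several such proofs are available:

- The first ones [GZ15, Hie14, Lem14] use Ohsawa–Takegoshi extension and induction on the dimension.
- Nguyen and Wang [NW21, §4] use cut-off functions and the Donnelly–Fefferman estimate.
- Takakura [Tak26] uses a sharp Skoda-type division theorem.
- Chen [Che26, §3.1] gives a short proof from a lemma on weighted Bergman spaces, the Noetherian property and Krull's theorem. He reports a related independent argument by Liyou Zhang and Ziyi Zhang.

### What is new

The statement of Theorem 1 follows from strong openness. The contribution here is a direct proof, in three steps.

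1. The metric $g$ defined by $g^{-1}=h^{-1}+(h')^{-1}$ is equivalent to $h$. It satisfies $\Theta_g\ge\rho\,\omega$ for a function $\rho$ that is positive almost everywhere.
2. The ordinary $L^2$ estimate on $X\times\mathbb C$ shows that $\bar\partial$-exact forms on $X$ are dense in $\bar\partial$-closed forms.
3. The exact forms are a closed subspace, because the cohomology is finite dimensional.

The metric on $F$ is fixed after Step 1, and its multiplier ideal is visibly $\mathcal I(h)$. We never compare the ideals of inequivalent metrics, which both earlier routes must do. The only results quoted are the standard tools behind Nadel's theorem and the Cartan–Serre finiteness theorem.

Several of the ideas have precedents. For smooth semipositive metrics, the principle that generic positivity suffices for vanishing goes back to Grauert and Riemenschneider [GR70]. Solving $\bar\partial$ up to a small error and then using the Hausdorff property of cohomology is the strategy of [Cao14] and [CDM17]. For smooth metrics, an estimate like (4) below is [Dem16, Proposition 3.12]. The weight $\log(e^\varphi+e^\psi)$ and the use of an auxiliary variable are familiar devices.

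Two points are new as far as I know. Step 1 lets this strategy reach $\mathcal I(h)$ with no openness theorem. Step 2 obtains the estimate with error term, for singular metrics, from the ordinary estimate by averaging.

## 2. The classical facts used

**(A) The Hörmander–Demailly estimate** [Dem82, Théorème 5.1]. *Let $(M,\Omega)$ be a complete Kähler manifold of dimension $N$. Let $L$ be a line bundle with a singular metric $H$ such that $\Theta_H\ge\theta$, where $\theta\ge0$ is a bounded measurable $(1,1)$-form. Let $p\ge1$, and assume that $A=[\theta,\Lambda_\Omega]$ is positive definite on $(N,p)$-forms almost everywhere. Let $U$ be a $\bar\partial$-closed, square integrable, $L$-valued $(N,p)$-form. Then $U=\bar\partial V$ for some $V$ with*
$$\int_M|V|_H^2\,dV_\Omega\le\int_M\langle A^{-1}U,U\rangle_H\,dV_\Omega ,$$
*provided that the right side is finite.*

The operator $A$ is explicit. At a point, write $\Omega=i\sum\xi_j\wedge\bar\xi_j$ and $\theta=i\sum\theta_j\,\xi_j\wedge\bar\xi_j$ in an orthonormal coframe. Then $A$ multiplies $\xi_1\wedge\dots\wedge\xi_N\wedge\bar\xi_J$ by $\sum_{j\in J}\theta_j$.

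Demailly states the estimate with the absolutely continuous part of $\Theta_H$. Replacing that by the smaller form $\theta$ only increases the right side. Remark 2 recalls how the case we need follows from the smooth estimate when $X$ is projective.

**(B) $L^2$ Dolbeault cohomology.** Let $g$ be a singular metric on $F$ with $\Theta_g\ge0$. Let $L^q$ be the Hilbert space of $F$-valued $(n,q)$-forms on $X$ with
$$\|u\|^2=\int_X|u|_g^2\,dV_\omega<\infty .$$
The local weights of $g$ are locally bounded above, so $L^q$ embeds continuously in the space of currents. Put
$$D^q=\{u\in L^q:\bar\partial u\in L^{q+1}\},\qquad Z^q=\{u\in L^q:\bar\partial u=0\},\qquad B^q=\bar\partial D^{q-1}.$$
Thus $Z^q$ is a Hilbert space, and so is $D^q$ with the graph norm.

*The sheaf $\mathcal I(g)$ is coherent, and*
$$H^q(X,K_X\otimes F\otimes\mathcal I(g))\cong Z^q/B^q .$$

See [Nad90], or [Dem96, Proposition 5.7 and the proof of Theorem 5.11]. This is the local part of the proof of Nadel's theorem, and it needs only $\Theta_g\ge0$.

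**(C) Finiteness** [CS53]. *The cohomology groups of a coherent sheaf on a compact complex manifold are finite dimensional.*

## 3. Proof of Theorem 1

### Step 1. An equivalent metric with positive curvature almost everywhere

Let $\varphi$ and $\psi$ be the local weights of $h$ and $h'$. Put
$$\Phi=\log(e^\varphi+e^\psi),\qquad \rho=\frac{e^\psi}{e^\varphi+e^\psi}.$$
The functions $\Phi$ are the local weights of the metric $g=(h^{-1}+(h')^{-1})^{-1}$. The function $\rho=g/h'$ is globally defined, and $0<\rho<1$ almost everywhere. From $h\le Ch'$ we get $g\le h\le(1+C)g$, so $\mathcal I(g)=\mathcal I(h)$.

We claim that
$$\Theta_g\ge\rho\,\omega. \tag{1}$$
For smooth $\varphi$ and $\psi$ this follows from the identity
$$i\partial\bar\partial\Phi=(1-\rho)\,i\partial\bar\partial\varphi+\rho\,i\partial\bar\partial\psi+\rho(1-\rho)\,i\partial(\psi-\varphi)\wedge\bar\partial(\psi-\varphi).$$
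In general, apply the identity in a chart to the standard mollifications $\varphi_\varepsilon$ and $\psi_\varepsilon$. The corresponding functions $\Phi_\varepsilon$ and $\rho_\varepsilon$ satisfy $i\partial\bar\partial\Phi_\varepsilon\ge\rho_\varepsilon\omega_\varepsilon$, where $\omega_\varepsilon$ is the mollification of $\omega$. As $\varepsilon\downarrow0$ we have $\Phi_\varepsilon\downarrow\Phi$, and $\rho_\varepsilon\omega_\varepsilon\to\rho\omega$ boundedly almost everywhere. This proves (1).

From now on we use the spaces of (B) for this metric $g$. Fix $1\le q\le n$. We must show that $B^q=Z^q$.

### Step 2. $B^q$ is dense in $Z^q$

Let $u\in Z^q$ and $\delta>0$. On $M=X\times\mathbb C$, with coordinate $t$ on $\mathbb C$, let $L$ be the pull-back of $F$ and set
$$\Omega=\omega+i\,dt\wedge d\bar t,\qquad H=g\,e^{-\delta|t|^2},\qquad U=d\bar t\wedge dt\wedge u .$$
The metric $\Omega$ is complete, and $U$ is a $\bar\partial$-closed square integrable $(n+1,q+1)$-form. By (1),
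$$\Theta_H\ge\theta:=\rho\,\omega+\delta\,i\,dt\wedge d\bar t .$$
The eigenvalues of $\theta$ are $\rho,\dots,\rho,\delta$. Each term of $U$ contains $d\bar t$ and $q$ antiholomorphic differentials from $X$. Hence
$$AU=(q\rho+\delta)\,U .$$

Since $q\rho+\delta\ge\delta$, (A) applies and gives a solution of $\bar\partial V=U$. Decompose it orthogonally as
$$V=d\bar t\wedge dt\wedge v+dt\wedge w ,$$
where $v=v(t)$ and $w=w(t)$ are $F$-valued forms on $X$ of types $(n,q-1)$ and $(n,q)$. The terms containing $d\bar t$ in the equation $\bar\partial V=U$ give
$$u=\bar\partial_Xv+\frac{\partial w}{\partial\bar t} \tag{2}$$
in the sense of distributions.

Let $\lambda$ be Lebesgue measure on $\mathbb C$ and let $\gamma(t)=\frac{\delta}{\pi}e^{-\delta|t|^2}$. Then
$$\int\gamma\,d\lambda=1,\qquad \int|t|^2\gamma\,d\lambda=\frac1\delta,\qquad \frac{\partial\gamma}{\partial\bar t}=-\delta t\gamma .$$
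After multiplication by a constant, the estimate in (A) reads
$$\int_{\mathbb C}\big(\|v(t)\|^2+\|w(t)\|^2\big)\,\gamma\,d\lambda\le\int_X\frac{|u|_g^2}{q\rho+\delta}\,dV_\omega. \tag{3}$$

Define the averages
$$v_\delta=\int_{\mathbb C}v(t)\,\gamma\,d\lambda,\qquad w_\delta=\delta\int_{\mathbb C}t\,w(t)\,\gamma\,d\lambda .$$
By (3) and the Cauchy–Schwarz inequality, these integrals converge in $L^{q-1}$ and $L^q$, and
$$\|v_\delta\|^2+\frac1\delta\|w_\delta\|^2\le\int_X\frac{|u|_g^2}{q\rho+\delta}\,dV_\omega. \tag{4}$$
Integrating (2) against $\gamma$, and integrating by parts in $t$, gives
$$u=\bar\partial v_\delta+w_\delta .$$
To justify this, test (2) against $\chi(t/R)\gamma(t)$, where $\chi\in C_c^\infty(\mathbb C)$ equals $1$ near $0$, and let $R\to\infty$. The term involving the derivative of $\chi$ has norm $O(1/R)$ by (3).

In particular $v_\delta\in D^{q-1}$, and (4) gives
$$\|u-\bar\partial v_\delta\|^2\le\int_X\frac{\delta}{q\rho+\delta}\,|u|_g^2\,dV_\omega .$$
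Since $\rho>0$ almost everywhere, the right side tends to $0$ as $\delta\to0$, by dominated convergence. So $B^q$ is dense in $Z^q$.

### Step 3. $B^q$ is closed in $Z^q$

By (B) and (C), $B^q$ has a finite dimensional algebraic complement $E$ in $Z^q$. The map
$$T:D^{q-1}\oplus E\to Z^q,\qquad T(v,e)=\bar\partial v+e,$$
is a continuous linear surjection of Hilbert spaces, so it is open. Therefore $Z^q\setminus B^q=T(\{(v,e):e\ne0\})$ is open.

Steps 2 and 3 give $B^q=Z^q$. Since $\mathcal I(g)=\mathcal I(h)$, the theorem follows from (B). $\qquad\blacksquare$

## 4. Proof of Corollary 2

By Kodaira's lemma, $F^m\cong G\otimes\mathcal O(D)$ for some $m\geq 1$, with $G$ very ample and $D$ effective. Let $(a_j)$ be a basis of $H^0(X,G)$ and let $s_D$ be the canonical section of $\mathcal O(D)$. The weights
$$\psi=\frac1m\log\sum_j|a_js_D|^2$$
define a metric $h'$ on $F$. Its curvature dominates the Kähler form $\omega=\frac1m\,i\partial\bar\partial\log\sum_j|a_j|^2$.

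If $h$ has minimal singularities, then $\Theta_h\ge0$ and $h\le Ch'$ by definition.

A Siu metric has plurisubharmonic weights $\varphi$ given by
$$e^{\varphi/2}=\sum_{k\ge1}\varepsilon_k\Big(\sum_l|s_l^{(k)}|^2\Big)^{1/(2k)} .$$
Here $(s^{(k)}_l)_l$ is a basis of $H^0(X,F^k)$, and the $\varepsilon_k>0$ are chosen so that the series converges uniformly. Each $a_js_D$ is a linear combination of the $s_l^{(m)}$. So the term $k=m$ alone gives $e^\psi\le Ce^\varphi$, that is, $h\le Ch'$.

In both cases Theorem 1 applies. $\qquad\blacksquare$

## 5. Remarks

The proofs above do not depend on this section.

**Remark 1 (the role of the extra variable).** Applied on $X$ itself, (A) solves $\bar\partial v=u$ when $\int_X\rho^{-1}|u|_g^2\,dV_\omega$ is finite. This integral equals $\int_X|u|^2_{h'}\,dV_\omega$, and its possible divergence is the obstacle identified in [Mat15, §3.1]. The factor $d\bar t$ replaces the denominator $q\rho$ by $q\rho+\delta$ without making the metric more singular. The price is the error $w_\delta$, which Step 3 removes.

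**Remark 2 (only the smooth estimate is needed for projective $X$).** In that case our use of (A) reduces to the estimate for smooth weights by the usual limiting argument.

We may take $\omega$ to be a small multiple of a Fubini–Study form. Choose a hypersurface $S$ such that $Y=X\setminus S$ is affine, $F|_Y$ is trivial, and $\omega=i\partial\bar\partial\eta$ on $Y$. On the Stein manifold $Y$, the functions $\varphi$ and $\psi-\eta$ are decreasing limits of smooth plurisubharmonic functions $\varphi_j$ and $\psi_j-\eta$ [FN80, Theorem 5.5]. Define $\Phi_j$ and $\rho_j$ from $\varphi_j$ and $\psi_j$ as in Step 1.

The smooth estimate [Dem, Chapter VIII, Theorem 6.1] on the Stein manifold $Y\times\mathbb C$ gives $V_j$ with $\bar\partial V_j=U$ and
$$\int|V_j|^2e^{-\Phi_j-\delta|t|^2}dV_\Omega\le\int\frac{|U|^2}{q\rho_j+\delta}\,e^{-\Phi_j-\delta|t|^2}dV_\Omega .$$
Since $\delta$ is fixed and $\Phi_j\ge\Phi$, the right side tends to the bound in (A) by dominated convergence. The weights $e^{-\Phi_j}$ increase, so a subsequence of $(V_j)$ converges weakly in $L^2_{\rm loc}$ to a solution $V$ satisfying that bound. The equation $\bar\partial V=U$ extends across $S\times\mathbb C$ by [Dem82, Lemme 6.9].
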